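\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf Rotating Perfect Fluid Thin Disks\\ as Sources of the Kerr Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thin disks made of a single differentially rotating perfect fluid, whose exterior field is exactly the Kerr metric, are obtained by cutting the Kerr spacetime along a curved surface and reflecting it. We prove that for $|a|\le m$ this construction gives exactly one disk for each value of the central redshift. Its density and pressure are positive, and it has no heat flow, no anisotropic stress and no counter-rotating component. For $|a|>m$ such a disk exists if the Boyer-Lindquist radius of its center is at least $5a^2/2m$, and none exists if that radius is at most $a^2/m$. The dominant energy condition holds in an explicit range, which for $|a|=m$ includes every central redshift. The disks have finite mass and are necessarily of infinite extent.
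\end{abstract}

\section{Introduction}

Thin disks are among the few nonspherical bodies whose gravitational field is known exactly in general relativity. Static models go back to Bonnor and Sackfield \cite{BS} and to Morgan and Morgan \cite{MM}. Many others follow from the ``displace, cut and reflect'' method \cite{BLK}, in which the singular part of a vacuum solution is discarded and the rest is joined to its mirror image. Bi\v{c}\'ak and Ledvinka \cite{BL} applied the method to the Kerr metric, cutting along a plane of the Weyl coordinates. Gonz\'alez and Letelier \cite{GL} studied plane cuts of general stationary fields. They showed that the ratio of pressure to density is the product of the two geodesic circular speeds, and that zones with heat flow may appear. A detailed account of the plane Kerr disks is given in \cite{LB}. Curved cuts, which produce radial pressure, were introduced by Pichon and Lynden-Bell \cite{PL}; see also \cite{GG}.

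In these Kerr disks the radial and azimuthal pressures are different. The matter must therefore be read as stressed rings, as counter-rotating streams, or as a stellar system with anisotropic velocity dispersion. Whether a perfect fluid can produce the Kerr field is an old question \cite{Her}. Perfect fluid disks are known for the Schwarzschild metric \cite{VL} and, with negative density, for the Taub-NUT metric \cite{NUT}. The rigidly rotating dust disk \cite{NM} and the recent rotating fluid shells of \cite{DG} have exteriors that become Kerr only in an extreme limit. The Kerr interior of \cite{HH} is anisotropic, and two Kerr exteriors glued along $r=\mathrm{const}$ cannot be supported by a perfect fluid \cite{KS}. We know of no earlier perfect fluid disk with positive density and pressure whose field is exactly a rotating Kerr metric.

Our purpose is to construct such disks and, for $|a|\le m$, to classify them. We use the curved cuts of \cite{PL}, but determine their shape by requiring the pressure to be isotropic. Let $m>0$ and $a$ be the Kerr parameters, and let $r_c$ be the Boyer-Lindquist radius of the center of the disk. With the definition of a fluid disk given in Sec.~3, we prove the following.

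\begin{enumerate}
\item[(i)] If $|a|\le m$, there is exactly one fluid disk for every $r_c>r_+=m+\sqrt{m^2-a^2}$.
\item[(ii)] If $|a|>m$, there is a fluid disk for every $r_c\ge 5a^2/2m$, and there is none for $r_c\le a^2/m$.
\item[(iii)] The disks obtained in (i) and (ii) are analytic, including at the center, and have positive density and pressure everywhere. Their mass is $m$ and their angular momentum is $ma$. They satisfy the dominant energy condition whenever $r_c\ge m+2\sqrt{m^2-a^2}$ in case (i), and always in case (ii).
\item[(iv)] No fluid disk has a finite radius.
\end{enumerate}
Neither slow rotation nor a weak field is assumed.

Section 2 gives the energy-momentum tensor of a curved cut and the form that the velocity relation of \cite{GL} takes with radial pressure. In Sec.~3 the perfect fluid condition is reduced to two ordinary differential equations that are regular on the axis. There we prove (iv) and an existence criterion. Statements (i) and (ii) are proved in Secs.~4 and 5. Section 6 completes (iii) and treats the redshift, the ergoregions and the outer part of the disks. Section 7 discusses the results and their limits.

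\section{Rotating Disks with Radial Pressure}

We use geometric units and, reversing $\varphi$ if necessary, take $a\ge0$. Put
\begin{gather*}
s=\sin\theta,\qquad c=\cos\theta,\qquad \Sigma=r^2+a^2c^2,\qquad u=a/r,\\
L=\sqrt{r^2-2mr+a^2},\qquad R=r-m,\qquad k=R/L .
\end{gather*}
In Carter's frame \cite{Car} the Kerr metric is
\begin{equation}
g=-(\omega^0)^2+(\omega^3)^2+\Sigma\,(dx^2+d\theta^2),
\end{equation}
where $dx=dr/L$ and
\begin{equation}
\omega^0=\frac{L}{\sqrt\Sigma}\,(dt-as^2d\varphi),\qquad
\omega^3=\frac{s}{\sqrt\Sigma}\,[(r^2+a^2)d\varphi-a\,dt].
\end{equation}
Note that $r_{,x}=L$, $L_{,x}=R$ and $k_{,x}=1-k^2$. The Weyl coordinates are $\rho=Ls$ and $z=Rc$.

By a {\it cut} we mean a hypersurface $r=r(\theta)$, $0\le\theta<\pi/2$, that is smooth also on the axis. It must lie in $r>r_+$, or in $r>0$ if $a>m$. Its center is at $r_c=r(0)$, and its inclination $\chi\in(0,\pi)$ is defined by $\cot\chi=dx/d\theta$. We require
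\begin{equation}
\chi\to0\quad\mbox{as}\quad\theta\to\pi/2, \label{bc}
\end{equation}
so that the cut ends parallel to the equatorial plane. This allows both infinite disks that flatten at large distance and finite disks with no conical singularity at the rim. The part of the northern hemisphere outside the cut is kept and is glued along its boundary to its mirror image.

The outward unit normal is $\Sigma^{-1/2}N$, with $N=\sin\chi\,\partial_x-\cos\chi\,\partial_\theta$. On the cut we use the vectors $e_0,e_3$ dual to $\omega^0,\omega^3$, and the unit meridional vector $e_1$. Since $\sqrt\Sigma\,d\varphi=a\omega^0/L+\omega^3/s$, we have
\begin{align*}
{\cal L}_N\omega^0&=\Big[N(\ln L)-\frac{N(r^2-a^2c^2)}{2\Sigma}\Big]\omega^0+\frac{2aLc\cos\chi}{\Sigma}\,\omega^3,\\
{\cal L}_N\omega^3&=\Big[N(\ln s)+\frac{N(r^2-a^2c^2)}{2\Sigma}\Big]\omega^3+\frac{2ars\sin\chi}{\Sigma}\,\omega^0 .
\end{align*}
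These give the extrinsic curvature in the directions $e_0,e_3$. The component $K_{11}$ is the curvature of the meridian in the metric $\Sigma(dx^2+d\theta^2)$. The nonzero components are
\begin{subequations}
\begin{align}
\sqrt\Sigma\,K_{00}&=-k\sin\chi+(rL\sin\chi-a^2sc\cos\chi)/\Sigma,\\
\sqrt\Sigma\,K_{33}&=-(c/s)\cos\chi+(rL\sin\chi-a^2sc\cos\chi)/\Sigma,\\
\sqrt\Sigma\,K_{03}&=a(rs\sin\chi-Lc\cos\chi)/\Sigma,\\
\sqrt\Sigma\,K_{11}&=-d(\cos\chi)/d\theta+(rL\sin\chi+a^2sc\cos\chi)/\Sigma .
\end{align}
\end{subequations}
With reflection symmetry, the junction conditions \cite{Isr} give the surface energy-momentum tensor $4\pi S_{ab}=K\gamma_{ab}-K_{ab}$, where $\gamma_{ab}$ is the induced metric. Hence
\begin{subequations}\label{S}
\begin{align}
4\pi\sqrt\Sigma\,S_{11}&=k\sin\chi-\frac cs\cos\chi,\\
4\pi\sqrt\Sigma\,(S_{00}+S_{33})&=k\sin\chi+\frac cs\cos\chi-\frac{2}{\Sigma}(rL\sin\chi-a^2sc\cos\chi),\\
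-8\pi\sqrt\Sigma\,S_{03}&=\frac{2a}{\Sigma}(rs\sin\chi-Lc\cos\chi),\\
4\pi\sqrt\Sigma\,(S_{33}-S_{11})&=-\frac{d\cos\chi}{d\theta}+\Big(\frac cs+\frac{2a^2sc}{\Sigma}\Big)\cos\chi . \label{Sd}
\end{align}
\end{subequations}
Expressions for $S_{ab}$ in Weyl coordinates can be found in \cite{PL,LB}.

There is heat flow, in the sense of \cite{GL}, where $(S_{00}+S_{33})^2-4S_{03}^2$ is negative. Where it is positive, $S_{ab}$ has the eigenvectors
\begin{equation}
V=\cosh\beta\,e_0+\sinh\beta\,e_3,\qquad X=\sinh\beta\,e_0+\cosh\beta\,e_3,\qquad e_1,
\end{equation}
with eigenvalues $-\sigma$, $P_\varphi$ and $P_r=S_{11}$. The angular velocity and the specific angular momentum $h=V_\varphi$ of the matter are
\begin{equation}
\Omega=\frac{a+(L/s)\tanh\beta}{r^2+a^2+aLs\tanh\beta},\qquad
h=\frac{as^2L\cosh\beta+s(r^2+a^2)\sinh\beta}{\sqrt\Sigma}. \label{Omh}
\end{equation}

To see what supports the disk, let a prime denote $e_1$, let $i,j\in\{t,\varphi\}$, and put $\Gamma=-\frac12g'_{ij}V^iV^j$ and $\kappa=\frac12g'_{ij}X^iX^j$. Since $\det g_{ij}=-\rho^2$, we have $\Gamma+\kappa=\rho'/\rho$. The vacuum Codazzi equation makes $S_{ab}$ divergence free, which gives $(\rho P_r)'/\rho=\kappa P_\varphi-\Gamma\sigma$. A circular geodesic of the disk with tangent $V+UX$ obeys $g'_{ij}(V+UX)^i(V+UX)^j=0$, and the product of the two roots is $-\Gamma/\kappa$. Therefore, where the denominators do not vanish,
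\begin{equation}
-U_+U_-=\frac{P_\varphi-P_r-P_r'/\kappa}{\sigma+P_r}. \label{UU}
\end{equation}
For $P_r=0$ this is the relation $|U_+U_-|=P_\varphi/\sigma$ of \cite{GL}, in which the anisotropy supplies all the support that rotation does not. We look for disks of the opposite kind, with $P_\varphi=P_r$, in which the pressure gradient supplies it.

\section{The Perfect Fluid Model}

We call a cut a {\it fluid disk} if, for some unit timelike vector $V$,
\begin{equation}
S_{ab}=(\sigma+P)V_aV_b+P\gamma_{ab},\qquad P\ge0,\qquad \sigma+P>0. \label{pf}
\end{equation}
Since $S_{01}=0$, the vector $V$ has no meridional component. The form (\ref{pf}) is then equivalent to
\begin{equation}
\begin{aligned}
S_{11}&=P, & S_{00}+S_{33}&=(\sigma+P)\cosh2\beta,\\
-2S_{03}&=(\sigma+P)\sinh2\beta,\quad & S_{33}-S_{11}&=(\sigma+P)\sinh^2\beta .
\end{aligned}\label{pf4}
\end{equation}
The first three equations fix $P$, $\sigma$ and $\beta$, and the fourth restricts the cut. With $y=\cos\chi/s$ and (\ref{Sd}), the fourth reads
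\begin{equation}
\frac{dy}{d\theta}=\frac{2a^2sc}{\Sigma}\,y-\frac{4\pi\sqrt\Sigma}{s}(\sigma+P)\sinh^2\beta . \label{yeq}
\end{equation}
If $y\le0$ at some point, (\ref{yeq}) keeps $y\le0$ from there on, whereas (\ref{bc}) requires $y\to1$. So $y>0$ on every fluid disk, and we may define $\eta>0$ by $\sin\chi=c\,\eta\,y$. Then
\begin{equation}
y^{-2}=W\equiv s^2+c^2\eta^2 .
\end{equation}

Let ${\cal N}=c/(4\pi\sqrt{\Sigma W})$. The first three of Eqs.~(\ref{S}) become $S_{11}={\cal N}A$, $S_{00}+S_{33}={\cal N}\mu$ and $-2S_{03}={\cal N}C$, where $\mu=A+B$ and
\begin{equation}
A=\eta k-1,\qquad B=\frac{2(r^2+a^2-\eta rL)}{\Sigma},\qquad C=\frac{2as(\eta r-L)}{\Sigma}. \label{ABC}
\end{equation}
In terms of the discriminant $D=\mu^2-C^2$,
\begin{equation}
P={\cal N}A,\qquad \sigma={\cal N}(\sqrt D-A),\qquad \tanh2\beta=C/\mu . \label{fluid}
\end{equation}
The inequalities in (\ref{pf}) mean that $\eta k\ge1$, so that in particular $R>0$, and that $\mu>|C|$.

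The definitions (\ref{ABC}) apply also to the plane cut $z=\mathrm{const}$, which has $\eta=1/k$. For it
\begin{equation}
A=0,\qquad \mu=\frac{2m(r^2-a^2)}{R\Sigma},\qquad C=\frac{2ma\rho}{R\Sigma}. \label{plane}
\end{equation}
If $a\le m$, then $\rho\le r-a$ and so $D>0$. The plane disks are then anisotropic but free of heat flow.\footnote{Annuli with heat flow are reported for $a<m$ in Sec.~V of \cite{GL}. The discriminant printed there appears to be in error. At large $r$ the ratio of its two terms is $(6a\rho/r^2)^2$, while the general formulas of Sec.~II of the same paper give $(3a\rho/r^2)^2$.}

We now take $\tau=-\ln\cos\theta\in[0,\infty)$ as independent variable and denote $d/d\tau$ by a dot. Since $\sqrt D\sinh^2\beta=(\mu-\sqrt D)/2$, Eq.~(\ref{yeq}) becomes
\begin{equation}
\dot W=-2c^2WF,\qquad F=\frac{2a^2}{\Sigma}-E, \label{Weq}
\end{equation}
where
\begin{equation}
E=\frac{\mu-\sqrt D}{2s^2}=\frac{2a^2(\eta r-L)^2}{\Sigma^2(\mu+\sqrt D)}\ge0 . \label{E}
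\end{equation}
The definition of $\chi$ gives $\dot x=1/\eta$. The equations of the cut are therefore
\begin{equation}
\dot r=\frac{L}{\eta},\qquad \eta\dot\eta=\eta^2-1-WF . \label{sys}
\end{equation}
They contain $\theta$ only through $c^2=e^{-2\tau}$ and $s^2=1-e^{-2\tau}$. Hence they are analytic wherever $\eta>0$ and $\mu>|C|$, {\it including the axis} $\tau=0$.

Conversely, a solution of (\ref{sys}) on $[0,\infty)$ with $\eta>0$, $\eta k\ge1$, $\mu>|C|$ and $W\to1$ is a fluid disk. The functions $r$, $\sigma$, $P$, $\beta/s$ and $\Omega$ are analytic in $\tau=-\frac12\ln(1-s^2)$, so both the cut and the fluid are analytic at the center.

For $a=0$ we have $F=0$, and the only solution with $W\to1$ is $\eta\equiv1$. It is a plane in isotropic coordinates, and (\ref{fluid}) gives the infinite static disk of Vogt and Letelier \cite{VL}, which has $\sigma>0$ and $P>0$. Until the end of Sec.~5 we assume $a>0$.

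\paragraph{A monotonic function.}
Let $Y=\Sigma/(r^2\sqrt W)$. From (\ref{Weq}) and (\ref{sys}),
\begin{equation}
\frac{\dot Y}{Y}=-c^2\Big(\frac{2a^2L}{\eta r\Sigma}+E\Big)<0 . \label{Y}
\end{equation}
On a fluid disk $r\ge r_c$ and $W\to1$, so $Y\to1$. Thus $Y>1$ everywhere, which is the same as
\begin{equation}
\eta<\eta_+\equiv\sqrt{1+2u^2+u^4c^2}\le1+u^2 . \label{up}
\end{equation}
Since $L$ increases with $r$, it follows that $\dot r\ge L(r_c)/(1+a^2/r_c^2)$, and $r\to\infty$. This proves (iv).

\paragraph{Positivity.}
Suppose that
\begin{equation}
R>0,\qquad r>a,\qquad L\le r-a^2/r, \label{H}
\end{equation}
and that $1/k\le\eta\le1+u^2$. Then $A\ge0$ and $\eta r-L\ge mL/R>0$. Using $s\le1$ and then $\eta r\le(r^2+a^2)/r$, we get
\begin{align*}
\tfrac12\Sigma(B-C)&\ge r^2+a^2+aL-\eta r(L+a)\\
&\ge\big[(r-L)(r^2-ar+a^2)-a^3\big]/r>0 .
\end{align*}
The last step uses $r-L\ge a^2/r$ and $r^2-ar+a^2>ar$. Hence
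\begin{equation}
0\le C<B,\qquad D>A^2+2AB . \label{pos}
\end{equation}
In this range, therefore, the system (\ref{sys}) is regular, $V$ is timelike and $\sigma>0$.

\paragraph{An existence criterion.}
Assume that (\ref{H}) holds for all $r\ge r_c$. Let $\eta_-(r)$ be a smooth function such that, for $r\ge r_c$ and $\tau\ge0$,
\begin{equation}
\max(1,1/k)\le\eta_-<\eta_+,\qquad
\frac{d}{d\tau}(\eta^2-\eta_-^2)<0\ \ \mbox{when}\ \ \eta=\eta_- . \label{crit}
\end{equation}
We show that there is then a fluid disk with center $r_c$, by the shooting argument of Wa\.zewski \cite{Waz}.

Consider the solutions with $r(0)=r_c$ and with $\eta(0)$ in the closed interval $I$ between $\eta_-$ and $\eta_+$. In the strip $\eta_-\le\eta\le\eta_+$ the system is regular and $0<\dot r<r$. A solution can thus be continued as long as it remains in the strip. By (\ref{Y}) and (\ref{crit}), a solution that reaches either edge crosses it transversally outwards.

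The initial values whose solutions first leave through the upper edge therefore form a relatively open subset of $I$, and the same is true for the lower edge. These two subsets are disjoint, and each contains an endpoint of $I$. Since $I$ is connected, some initial value belongs to neither. Its solution satisfies $\eta_-<\eta<\eta_+$ for all $\tau\ge0$. As $\eta$ is bounded, $W\to1$. Also $A>0$, and (\ref{pos}) holds. This solution is a fluid disk with $P>0$ and $\sigma>0$.

\section{Kerr Disks with $|a|\le m$}

Let $0<a\le m$ and $r>r_+$. Then $0<L\le R\le r-a$. Hence (\ref{H}) holds, and
\begin{equation}
k\ge1,\qquad 0<u<1,\qquad 0<\lambda\equiv L/r\le1-u .
\end{equation}

\paragraph{Existence.}
For $1/k\le\eta\le1$ we have $0<\eta r-L\le r-L$ and
$$
\Sigma\mu\ge\Sigma B\ge2r(r-L)>(\eta r-L)^2 .
$$
By (\ref{E}), $F>0$ in this range. In particular $\dot\eta=-F<0$ at $\eta=1$, so (\ref{crit}) holds with $\eta_-=1$. A fluid disk therefore exists for every $r_c>r_+$.

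Moreover, no fluid disk can have $\eta\le1$ at any point. Indeed, $\eta\le1$ is equivalent to $W\le1$, and there (\ref{Weq}) gives $\dot W<0$, so $W$ could not tend to $1$. Thus every fluid disk lies in the strip
\begin{equation}
1\le\eta\le\eta_+ . \label{strip}
\end{equation}
To prove uniqueness we first derive some estimates that hold in this strip for $\tau>0$.

\paragraph{A bound on the velocity.}
We have $\Sigma\mu\ge r^2(\eta k+1+2u^2-2\eta\lambda)$ and $\Sigma C=2r^2su(\eta-\lambda)$. The bound
\begin{equation}
\tanh2\beta\le\frac{4s}{2k+3} \label{vb}
\end{equation}
will therefore follow if
$$
G\equiv2(\eta k+1+2u^2-2\eta\lambda)-(2k+3)u(\eta-\lambda)\ge0 .
$$
The function $G$ increases with $k$, so it suffices to take $k=1$. It is affine in each of $\eta\in[1,1+u^2]$ and $\lambda\in[0,1-u]$, so it suffices to check the four corners:
$$
\begin{array}{c|cc}
G & \lambda=0 & \lambda=1-u\\ \hline
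\eta=1 & 4-5u+4u^2 & u(4-u)\\
\eta=1+u^2 & (1-u)(4-u+5u^2) & u(1-u)(4+u)
\end{array}
$$
All four are positive, which proves (\ref{vb}). Consequently
\begin{equation}
\sinh2\beta\le\frac{4s}{3},\qquad
\sinh^2\beta\le\frac14\sinh^22\beta\le\frac{4s^2}{(2k-1)(2k+7)} . \label{sb}
\end{equation}

\paragraph{The derivatives of $F$.}
We regard $F$ as a function of $(\tau,x,\eta)$. At fixed $\tau$, differentiation of $2s^2\Sigma E=\Sigma\mu-\sqrt{(\Sigma\mu)^2-(\Sigma C)^2}$ gives
\begin{equation}
s^2\,d(\Sigma E)=\sinh\beta\,\big[\cosh\beta\,d(\Sigma C)-\sinh\beta\,d(\Sigma\mu)\big]. \label{dE}
\end{equation}
From (\ref{ABC}) we have $0\le C\le\eta C_{,\eta}$ and $\mu-\eta\mu_{,\eta}=1+2a^2s^2/\Sigma>0$. Since $0\le\tanh\beta\le C/\mu$, it follows that $\mu_{,\eta}\tanh\beta\le C/\eta\le C_{,\eta}$. Then (\ref{dE}) gives $E_{,\eta}\ge0$, that is,
\begin{equation}
F_{,\eta}\le0 . \label{Feta}
\end{equation}

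Next, using $R\ge L$, $\eta\le1+u^2<2$ and $\eta\lambda\le(1+u^2)(1-u)<1$, we find
\begin{align*}
(\Sigma C)_{,x}&=2as(\eta L-R)\le2asu^2L,\\
(\Sigma\mu)_{,x}&=2L(r-\eta L)-\eta\Sigma(k^2-1)\ge-2\Sigma(k^2-1).
\end{align*}
Also $E_{,x}\le(\Sigma E)_{,x}/\Sigma$, because $\Sigma_{,x}=2rL>0$. By (\ref{dE}) and (\ref{sb}),
$$
-F_{,x}=\frac{4a^2rL}{\Sigma^2}+E_{,x}
\le4u^2(1-u)+\frac43u^3(1-u)+\frac{8(k^2-1)}{(2k-1)(2k+7)} .
$$
The first two terms are at most $16/27$ and $9/64$, whose sum is less than $1$. The third is at most $2(k-1)$, since $4(k+1)\le(2k-1)(2k+7)$ for $k\ge1$. Hence
\begin{equation}
-F_{,x}<2k-1 . \label{Fx}
\end{equation}

\paragraph{Uniqueness.}
Define
\begin{equation}
Z=c^{-2}\ln W,\qquad H=Z+2\ln L .
\end{equation}
The function $Z$ increases with $\eta$, and the strip (\ref{strip}) becomes $0\le Z\le Z_+$, where $Z_+=2c^{-2}\ln(1+u^2c^2)\le2u^2$. From (\ref{Weq}) and (\ref{sys}),
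\begin{equation}
\dot H=2\Phi,\qquad \Phi=Z-F+k/\eta .
\end{equation}

Fix $\tau>0$ and move along a line $H=\mathrm{const}$. On it $dZ/dx=-2k$ and $d\eta/dx=-kW/\eta$. Since $dZ_+/dx=-4u^2\lambda/(1+u^2c^2)>-1$, both $Z$ and $Z-Z_+$ decrease with $x$. The segment of such a line between two points of the strip therefore lies in the strip. There $W\le\eta^2$, and (\ref{Feta}) and (\ref{Fx}) give
\begin{equation}
\begin{aligned}
\frac{d\Phi}{dx}&=-2k-F_{,x}+\frac{kW}{\eta}F_{,\eta}+\frac{1-k^2}{\eta}+\frac{k^2W}{\eta^3}\\
&\le-2k-F_{,x}+\frac1\eta<0 .
\end{aligned}\label{dPhi}
\end{equation}

Suppose now that two different fluid disks have the same $r_c$. Their initial values of $\eta$ differ, and we label them so that $Z_1(0)>Z_2(0)$. For small $\tau>0$,
\begin{equation}
x_1<x_2,\qquad H_1>H_2 . \label{ord}
\end{equation}
As long as (\ref{ord}) holds, $(\ln L)_{,x}=k\ge1$ implies
\begin{equation}
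Z_1-Z_2>2\ln(L_2/L_1)\ge2(x_2-x_1)>0 . \label{gap}
\end{equation}
Then $\eta_1>\eta_2$, and $x_2-x_1$ increases because $\dot x=1/\eta$.

At a first failure of (\ref{ord}) we would thus have $x_1<x_2$, $H_1=H_2$ and $\dot H_1\le\dot H_2$. But (\ref{dPhi}) gives $\Phi_1>\Phi_2$ at such a point. So (\ref{ord}) and (\ref{gap}) hold for all $\tau>0$, and $Z_1-Z_2$ cannot tend to zero. This contradicts $0\le Z\le2u^2\to0$, and (i) is proved.

\section{Kerr Disks with $|a|>m$}

\paragraph{Existence.}
Let $a>m$ and $r\ge5a^2/2m$. Then $r>5a/2$ and $L^2\le r^2-4a^2$, so that
\begin{equation}
L\le r-2a^2/r \label{L2}
\end{equation}
and (\ref{H}) holds. We take as lower edge the line of zero pressure, $\eta_-=1/k$, for which $\eta_-^2=1+(a^2-m^2)/R^2>1$. Put
$$
J=a^2R^2-(a^2-m^2)r^2=m(mr^2-2a^2r+a^2m).
$$
In the present range $2J\ge ma^2(r+2m)>0$. In particular $\eta_-^2<1+u^2<\eta_+^2$.

At $\eta=\eta_-$ we have $\dot r=R$ and $R^2W=R^2+c^2(a^2-m^2)\le L^2$. Equations (\ref{plane}) and (\ref{E}) give $\Sigma E\le ma^2L^2/[R(r^2-a^2)]$. Therefore
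\begin{align*}
\frac{\Sigma R^2}{2}\frac{d}{d\tau}(\eta^2-\eta_-^2)
&=2(a^2-m^2)\Sigma-R^2W\,\Sigma F=-2J+R^2W\,\Sigma E\\
&\le ma^2\Big[\frac{L^4}{R(r^2-a^2)}-(r+2m)\Big].
\end{align*}
This is negative, because $L^2<r^2-a^2$ and $L^2<r^2<R(r+2m)$. So (\ref{crit}) holds, and a fluid disk exists for every $r_c\ge5a^2/2m$.

\paragraph{A necessary condition.}
Consider any fluid disk with $a>m$. By Sec.~3, $R>0$, $\eta$ is bounded and $r\to\infty$. Let $T=\eta^2-1-a^2/(rR)$. Since $E\ge0$,
$$
\dot T\ge\Psi\equiv2(\eta^2-1)-\frac{4a^2W}{\Sigma}+\frac{a^2(r+R)L}{r^2R^2\eta} .
$$
When $T=0$ we have $W=(\Sigma-mr)/(rR)$, and
$$
\Psi=\frac{2a^2}{rR}\left[\frac{r+R}{2\sqrt{rR}}\,\frac{L}{\sqrt{rR+a^2}}-\Big(1-\frac{2mr}{\Sigma}\Big)\right].
$$
The first term in the bracket exceeds $L/\sqrt{r^2+a^2}$, and $1-2mr/\Sigma\le L^2/(r^2+a^2)$. As $L^2<r^2+a^2$, we get $\Psi>0$ at $T=0$.

If $T(0)\ge0$, it follows that $T>0$ for all $\tau>0$. For $T\ge0$ we have $\partial\Psi/\partial(\eta^2)=2+O(r^{-2})$, so that $\dot T>T$ at large $r$. Then $\eta$ would be unbounded, which is false. Hence $T(0)<0$. Combining this with $\eta k\ge1$, we obtain at the center
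$$
\frac{a^2-m^2}{R^2}<\frac{a^2}{rR},\qquad\mbox{that is,}\qquad r_c>\frac{a^2}{m}.
$$
This completes the proof of (ii). The smallest possible size of an overextreme fluid disk is thus the centrifugal radius $a^2/m$, up to a factor between $1$ and $5/2$.

\section{Physical Properties}

The disks constructed in Secs.~4 and 5 have $\sigma>0$ and $P>0$, so they satisfy the weak and strong energy conditions. For $a>0$ we have $\beta\ge0$, and (\ref{Omh}) gives $\Omega>0$ everywhere. The region that is kept contains no horizon and no singularity. It contains no closed timelike curves either, since $g^{tt}<0$ there. A sphere of large radius $r$ in the glued spacetime is a Kerr sphere with an equatorial band removed, and the angular width of this band tends to zero. The Komar mass and angular momentum are therefore $m$ and $ma$.

\paragraph{The dominant energy condition.}
By (\ref{fluid}), $P\le\sigma$ is equivalent to $D\ge4A^2$. By (\ref{pos}) it is enough that $3A\le2B$. The bound $\eta\le1+u^2$ gives
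\begin{equation}
A\le(1+u^2)k-1,\qquad B\ge2(1-L/r).
\end{equation}
For the disks constructed in Sec.~5 we have $k<1$ and (\ref{L2}). Hence $A<u^2$ and $B\ge4u^2$, and the condition holds.

Now let $0\le a\le m$ and $r_c\ge m+2\sqrt{m^2-a^2}$, so that $k\le2/\sqrt3<7/6$ on the whole disk. Put $w=m/r$, so that $u\le w<1$. Since $L\le R$ we have $B\ge2w$, and it suffices to show that
$$
(1+w^2)k-1\le\tfrac43w .
$$
For $w\ge1/7$ this follows from
$$
\tfrac76(1+w^2)-1-\tfrac43w=\tfrac16(7w-1)(w-1)\le0 .
$$
For $w\le1/7$ we use $k^2\le(1-w)^2/(1-2w)\le1+2w^2$. This gives $k\le1+w^2$, and the left side is at most $3w^2\le4w/3$. The proof of (iii) is complete.

\paragraph{Redshift and ergoregions.}
The central redshift ${\cal Z}$ is given by
\begin{equation}
1+{\cal Z}=\sqrt{r_c^2+a^2}\,/L(r_c).
\end{equation}
For $a\le m$ it decreases from infinity to zero as $r_c$ runs over $(r_+,\infty)$. So there is exactly one fluid disk for each ${\cal Z}>0$.

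For $a=m$ all these disks satisfy the dominant energy condition. For $a<m$ some restriction on $r_c$ is unavoidable. At the center $C=0$ and $B<2$, so $P/\sigma=A/B>(k-1)/2$. The condition therefore fails when $k(r_c)\ge3$, that is, when $r_c\le m+(3/\sqrt8)\sqrt{m^2-a^2}$.

The ergoregion is the set $L<as$. Since $\dot x\le1$, we have
$$
L\le L(r_c)\cosh\tau+(r_c-m)\sinh\tau
$$
along the cut. As $r_c\to r_+$, the right side tends to $\sqrt{m^2-a^2}\,\sinh\tau$. For $a>0$ and small fixed $\tau>0$ this is less than $as=a\sqrt{1-e^{-2\tau}}$. Thus, for every $0<a\le m$, the sufficiently compact fluid disks have an ergoregion.

\paragraph{The outer region.}
In this paragraph $a>0$, and the error terms are uniform in $\tau$ and $r_c$ for fixed $m$ and $a$. From $1\le\eta\le1+u^2$ we get
$$
\dot r=r+O(1),\qquad W=1+O(r^{-2}),\qquad F=2a^2/r^2+O(r^{-3}).
$$
The bounded function $q=\eta^2-1-a^2/r^2$ then obeys $\dot q=2q+O(r^{-3})$. Integrating from infinity, and using that $r$ increases, we find that $q$ and $\dot q$ are $O(r^{-3})$. Substitution in (\ref{ABC}) gives
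\begin{gather*}
A=\frac{m^2}{2r^2}+O(r^{-3}),\qquad B=\frac{2m}{r}+\frac{m^2}{r^2}+O(r^{-3}),\\
\frac Cs=\frac{2am}{r^2}+\frac{am^2}{r^3}+O(r^{-4}).
\end{gather*}
By (\ref{fluid}) and (\ref{Omh}),
\begin{subequations}
\begin{gather}
\sigma=\frac{m\cos\theta}{2\pi r^2}\,[1+O(r^{-1})],\qquad
P=\frac{m^2\cos\theta}{8\pi r^3}\,[1+O(r^{-1})],\\
\Omega=\frac{3a}{2r^2}\,[1+O(r^{-1})],\qquad
h=\frac{3as^2}{2}\Big[1-\frac{3m}{4r}+O(r^{-2})\Big].
\end{gather}
\end{subequations}
The height of the cut obeys $\dot z/z=-A/(1+A)$, which is integrable in $\tau$. So $z=R\cos\theta$ decreases to a positive limit, and $\sigma$ and $P$ fall off as $r^{-3}$ and $r^{-4}$.

Each remainder above is a power of $1/r$ times an analytic function of $1/r$, $r^3q$ and $c^2$. It therefore keeps its order when differentiated with respect to $\tau$. Hence $\dot\sigma/\sigma=-3+O(r^{-1})$ and $\dot P/P=-4+O(r^{-1})$, and
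\begin{equation}
\frac{dP}{d\sigma}=\frac{m}{3r}\,[1+O(r^{-1})],\qquad
\dot h=\Big(3ac^2+\frac{9ams^2}{8r}\Big)[1+O(r^{-1})].
\end{equation}
So there is a radius $r_1(m,a)$ beyond which $\sigma$ and $P$ decrease outwards, the fluid is barotropic with $0<dP/d\sigma<1$, and $h$ increases. If $r_c\ge r_1$ this is true on the whole disk. Such a disk passes everywhere the angular momentum test against ring formation that is applied in \cite{GL}.

\section{Discussion}

Every Kerr metric of positive mass is the exterior field of a thin disk of perfect fluid that satisfies the weak, strong and dominant energy conditions. The hoop stresses or counter-rotating streams of the plane disks \cite{BL,GL,LB}, and the anisotropy of the curved disks \cite{PL}, come from the choice of the cut and are not required by the Kerr field. For $|a|\le m$, isotropy selects a unique cut for each central redshift. For $|a|=m$ the resulting sequence reaches arbitrarily large redshift with $P\le\sigma$ throughout. Pichon and Lynden-Bell \cite{PL} reported negative azimuthal pressure in all the finite disks they tried, and statement (iv) shows that a finite disk is impossible for a perfect fluid.

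These results have several limits. The sources are infinitely thin, so they do not decide whether a three-dimensional fluid body can have a Kerr exterior. The relation between $P$ and $\sigma$ is determined by the construction, and we have shown it to be barotropic and causal only for $r\ge r_1$. Monotonicity of $h$ does not establish the stability of a self-gravitating medium with pressure, and we make no claim of dynamical stability. For $|a|>m$, uniqueness and the exact threshold between $a^2/m$ and $5a^2/2m$ remain open.

\end{document}
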